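\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathscr F}
\newcommand{\XX}{\mathscr X}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\KF}{K_{\mathcal F}}
\newcommand{\NF}{N_{\mathcal F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\title{Limits of algebraically integrable foliations of bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
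\subjclass[2020]{37F75; 14D06}
\keywords{Holomorphic foliations; rational first integrals; transversely
projective structures}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pereira and Svaldi: in an algebraic
family of foliations on projective surfaces, the Zariski closure of the set of
foliations birational to fibrations of genus at most $g$ contains only
transversely projective foliations. The proof does not use the birational
classification of foliations. It also recovers, with a smaller constant, their
bound for the degree of non-isotrivial fibrations on the projective plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Algebraic integration}
When are all the solutions of a polynomial differential equation in the plane
algebraic? Poincar\'e \cite{Poi} observed that the question can be decided once
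a bound for the degree of the general solution is known. Such bounds are hard
to come by. Lins Neto \cite{LN} constructed families of foliations on $\PP^2$,
of fixed degree and with singularities of fixed analytic type, in which the
degree of the first integrals is unbounded.

Non-isotrivial fibrations of genus $g\ge2$ behave better. Following \cite{Per},
Pereira and Svaldi \cite{PS} bounded the degree of their leaves in terms of $g$
and the degree of the foliation. Spicer and Svaldi \cite{SS} made the bound
linear in $g$, and Vassiliadis \cite{Vas} made the constant explicit. These
works rest on the birational geometry of foliations. More recently, Huang, Liu
and Zhang \cite{HLZ} gave an algorithm for Poincar\'e's question. Their
estimates need no bound on the genus, but they depend on the eigenvalues at the
singular points, and so they are not uniform in families.

\subsection{Limits of integrable foliations}
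A limit of foliations with rational first integrals need not have one. Guided
by a remark of Painlev\'e, Pereira and Svaldi conjectured that on $\PP^2$ such a
limit is always transversely projective. Their main result
\cite[Theorem 8.1]{PS} proves this, for any algebraic family of foliated
surfaces, when the genus of the leaves stays bounded.

Their proof starts from the classification of foliations by Kodaira dimension,
due to McQuillan, Brunella and Mendes \cite{McQ,Bru}. They derive from it a
second classification, by adjoint dimension, follow its classes in families by
means of $\varepsilon$-canonical singularities, and bound the leaves of the
fibrations of adjoint general type using effective results on linear series.
The purpose of this paper is to prove the theorem without either
classification.

\subsection{Transverse structures of bounded degree}
A foliation is transversely projective exactly when one linear differential
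equation has a rational solution. If solutions of bounded degree exist on a
Zariski dense set of parameters, then solutions exist everywhere. So it is
enough to bound the poles of a transverse structure, and this can be done even
when the degree of the leaves is unbounded.

In positive genus we evaluate the holomorphic differentials of the leaves on
the vector field defining the foliation, and count zeros on a hyperplane
section. This takes place on the given surface, whatever the singularities of
the foliation are. In genus zero, two formulas going back to Poincar\'e show
that the linear systems $|K_X+m\KF|$ are empty for a very general member of the
family, and Riemann--Roch then leads to the structure. This last step is not
effective. Table \ref{table} lists the cases.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Fibration & What is proved & Where\\
\hline\hline
$g\ge1$, non-isotrivial & leaves of bounded degree & Theorem \ref{T:noniso}\\
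\hline
$g\ge1$, isotrivial & poles of bounded degree & Theorem \ref{T:iso}\\
\hline
$g=0$, irrational base & poles of bounded degree & Lemma \ref{L:critical}\\
\hline
$g=0$, rational base & empty adjoint systems & Lemma \ref{L:Poincare}\\
\hline
\end{tabular}
\medskip
\caption{The four cases of the proof.}\label{table}
\end{table}

\subsection{Plan of the paper and main results}
Section \ref{S:transverse} reviews transversely projective foliations and
writes down the linear equation. Section \ref{S:positive} treats fibrations of
positive genus. On the plane, the non-isotrivial case gives the following.

\begin{THM}\label{THM:A}
Let $\F$ be a foliation of degree $d$ on $\PP^2$, birationally equivalent to a
non-isotrivial fibration of genus $g\ge1$. Its general leaf has degree at most
\[
\binom{g+1}{2}\,\lcm(1,2,\dots,4g)\,(d-1).
\]
\end{THM}

For $g\ge2$ this implies the bound $(4\,(42(2g-2))!)^2(4g-4)\,d$ of
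\cite[Theorem A]{PS}. As $g\to\infty$ it is weaker than the linear bounds of
\cite{SS,Vas}.

Section \ref{S:zero} treats rational fibrations. Section \ref{S:families}
passes to families and proves the theorem of Pereira and Svaldi.

\begin{THM}\label{THM:B}
Let $(\pi:\XX\to T,\FF)$ be an algebraic family of foliations and let $g\ge0$.
Denote by $\Sigma_g$ the Zariski closure of the set of $t\in T$ such that
$\FF_t$ is birationally equivalent to a fibration of genus at most $g$. Then
$\FF_t$ is transversely projective for every $t\in\Sigma_g$.
\end{THM}

The statement for foliations of degree $d$ on the plane is the case
$T=\PP H^0(\PP^2,T_{\PP^2}(d-1))$.

No result of \cite{PS} is used, although some of its ideas are, and we point
them out where they occur. From foliation theory we need only Seidenberg's
theorem, the classical normal forms of non-nilpotent singularities, and
Miyaoka's theorem. All three are used only in genus zero. The other inputs are
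standard facts about curves, surfaces and algebraic groups.

\section{Transversely projective foliations}\label{S:transverse}

\subsection{Conventions}
Throughout, $\F$ is a foliation on a smooth complex projective surface $X$. Its
canonical and normal bundles satisfy $K_X=\KF-\NF$. Degrees of curves and line
bundles are taken with respect to a given projective embedding of $X$.

We say that $\F$ \emph{has genus $g$} if it is birationally equivalent to a
fibration of genus $g$. Then there is a rational map $f:X\dashrightarrow B$ to
a smooth projective curve whose general fiber is irreducible, invariant, and of
geometric genus $g$. We write $F\subset X$ for the closure of a general fiber.
We call $\F$ \emph{isotrivial} if the normalizations of the general curves $F$
are all isomorphic.

\subsection{A linear equation}
Let $\omega_0$ be a rational $1$-form defining $\F$. The foliation is
\emph{transversely projective} if there are rational $1$-forms
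$\omega_1,\omega_2$ with
\begin{equation}\label{E:triple}
d\omega_0=\omega_0\wedge\omega_1,\qquad
d\omega_1=2\,\omega_0\wedge\omega_2,\qquad
d\omega_2=\omega_1\wedge\omega_2 .
\end{equation}
This is a birational property. It does not depend on $\omega_0$, because
$(a\omega_0,\ \omega_1-da/a,\ \omega_2/a)$ is again a solution for every
$a\in\C(X)^*$.

Choose $x,y\in\C(X)$ such that $dx\wedge dy\neq0$ and $x$ is not a first
integral. Then $\F$ is defined by $\omega_0=dy-p\,dx$, and by the vector field
$v=\partial_x+p\,\partial_y$, for some $p\in\C(X)$. Put
\[
\E(R)=v(R)+2p_yR+p_{yyy},\qquad
\{u;y\}=\frac{u_{yyy}}{u_y}-\frac32\Big(\frac{u_{yy}}{u_y}\Big)^2 .
\]
The Schwarzian derivative $\{u;y\}$ does not change when $u$ is composed with a
M\"obius transformation. The next lemma is known, see for instance
\cite{Cas,CC}. We include the computation.

\begin{lemma}\label{L:linear}
For any such choice of $x,y$ the following hold.
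\begin{enumerate}
\item $\F$ is transversely projective if and only if $\E(R)=0$ for some
$R\in\C(X)$.
\item If $u$ is a non-constant local first integral, then $\E(\{u;y\})=0$.
\item If $v(Q)+2p_yQ=0$ for some $Q\ne0$ algebraic over $\C(X)$, then $\F$ is
transversely projective. This is the case if $\F$ is defined by a closed
rational $1$-form on a generically finite covering of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $a$ put $\beta=v(a)+p_ya+p_{yy}$. From
$[\partial_y,v]=p_y\partial_y$ we get
\begin{equation}\label{E:identity}
\E(a_y-a^2/2)=\beta_y-a\beta .
\end{equation}
The first equation in \eqref{E:triple} says that $\omega_1=-p_y\,dx+a\,\omega_0$
for some $a$. The second then says that $2\omega_2=-\beta\,dx+c\,\omega_0$ for
some $c$. The third becomes $\beta_y-a\beta+v(c)+2p_yc=0$, that is,
$\E(c+a_y-a^2/2)=0$. As $a$ and $c$ are arbitrary, this proves (1).

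Suppose that $v(Q)/Q=-2p_y$. Applying $\partial_y$ shows that $a=Q_y/(2Q)$ has
$\beta=0$, so $R=a_y-a^2/2$ satisfies $\E(R)=0$ by \eqref{E:identity}. If $u$ is
a first integral, then $v(u_y)=-p_yu_y$, and $Q=u_y^2$ gives $R=\{u;y\}$. This
proves (2). If $Q$ is algebraic over $\C(X)$ then so is $R$, and the average of
its conjugates is a solution in $\C(X)$. Finally, $\phi\,\omega_0$ is closed
exactly when $v(\phi)+p_y\phi=0$, and then we can take $Q=\phi^2$.
\end{proof}

\subsection{Galois first integrals}
We will apply Lemma \ref{L:linear}(2) to first integrals of the following kind.
The poles of the resulting solutions are controlled by the critical curve, as
we will see in Proposition \ref{P:closed}.

\begin{dfn}
A \emph{Galois first integral} of $\F$ consists of a finite Galois covering
$\rho:Y\to X$, with $Y$ normal and with group $G$, an action of $G$ on a smooth
projective curve $D$, and a non-constant equivariant rational map
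$h:Y\dashrightarrow D$ which is constant on the leaves of $\rho^*\F$. Its
\emph{critical curve} $\Gamma$ is the union of the irreducible curves
$E\subset X$ such that $\rho$ ramifies over $E$ or $dh$ vanishes along
$\rho^{-1}(E)$.
\end{dfn}

\begin{lemma}\label{L:critical}
If $\F$ has genus $g\ge0$, then $f:X\dashrightarrow B$ is a Galois first
integral with trivial group, and its critical curve satisfies
\[
\deg\Gamma\le(2-2g(B))\deg F-\deg\NF .
\]
\end{lemma}

\begin{proof}
Outside a finite set, $df$ is a non-zero morphism $\NF\to f^*T_B$ which
vanishes along $\Gamma$. Restrict it to a general hyperplane section, on which
$f$ has degree $\deg F$.
\end{proof}

\section{Fibrations of positive genus}\label{S:positive}

In this section $\F$ has genus $g\ge1$, and $\ell=\lcm(1,2,\dots,4g)$.

\subsection{Automorphisms of curves}

\begin{lemma}\label{L:order}
Let $\gamma$ be an automorphism of finite order of a connected projective curve
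$C$ of arithmetic genus $g$, which is reduced and has at worst nodes. Then
$\gamma^\ell$ acts trivially on $H^0(C,\omega_C)$.
\end{lemma}

\begin{proof}
The lattice $H^1(C,\mathbb Z)$ has rank at most $2g$. Hence, if an eigenvalue
of $\gamma$ on it has order $k$, Euler's function satisfies $\phi(k)\le2g$.
Every prime power $q$ dividing $k$ has $q/2\le\phi(q)\le 2g$, so $k$ divides
$\ell$. Thus $\gamma^\ell$ acts trivially on $H^1(C,\C)$. The map
$H^1(C,\C)\to H^1(C,\OO_C)=H^0(C,\omega_C)^*$ is surjective. Indeed, this holds
for the normalization by Hodge theory, and the nodes add the cohomology of the
dual graph to both sides.
\end{proof}

\subsection{Base change}\label{SS:base}
Let $D\to B$ be a Galois covering with group $G$, and let $\rho:Y\to X$ be the
normalization of $X$ in the field $\C(X)\otimes_{\C(B)}\C(D)$. The induced map
$h:Y\dashrightarrow D$ is a Galois first integral. Since $Y$ is normal, we may
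ignore finite subsets of $Y$ when we check that a section is holomorphic.

\begin{lemma}\label{L:lift}
A local holomorphic vector field $v$ generating $\F$ lifts to a holomorphic
vector field on $Y$. The lift is tangent to every curve on which $h$ is
constant.
\end{lemma}

\begin{proof}
If a holomorphic vector field annihilates a function $z^ru$, with $r>0$ and $u$
a unit, then it is tangent to $\{z=0\}$, as one sees by taking the logarithmic
derivative. So the second assertion follows from the first. For the same reason
$v$ is tangent to the curves on which $f$ is constant, and $\rho$ ramifies only
over such curves. Over a general point of one of them, say $\{z=0\}$, the
surface $Y$ has coordinates $(\zeta,w)$ with $\zeta^e=z$, and
$v(\zeta)=\zeta\,v(z)/(ez)$ is holomorphic.
\end{proof}

\subsection{Non-isotrivial fibrations (Proof of Theorem \ref{THM:A})}
We recall three facts about fibrations of positive genus
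\cite[Chapter III, \S\S 8, 10, 18]{BHPV}. The relatively minimal model is
unique. After a suitable Galois base change $D\to B$, this model
$\varphi:S\to D$ is semistable, that is, its fibers are reduced with at worst
nodes. If moreover the fibration is not isotrivial, then the line bundle
$\lambda=\det\varphi_*\omega_{S/D}$ has positive degree.

The Wronskian in the next proof is the classical one defining Weierstrass
points in families \cite{Ara,dJ}. For related lower bounds on $\deg\lambda/|G|$,
see the introduction of \cite{LZ}.

\begin{thm}\label{T:noniso}
If $\F$ is not isotrivial, then $\deg F\le\binom{g+1}{2}\,\ell\,\deg\KF$.
\end{thm}

\begin{proof}
Take $\varphi:S\to D$ as above, and $G,Y,\rho,h$ as in \S\ref{SS:base}. By
uniqueness of $S$, the group $G$ acts on $S$, and hence on $\lambda$. By Lemma
\ref{L:order}, the stabilizer of each point of $D$ acts trivially on the fiber
of $\lambda^{\otimes\ell}$ at that point. So $\lambda^{\otimes\ell}$ descends to
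$B$. Since its degree is positive,
\begin{equation}\label{E:lambda}
\ell\deg\lambda\ge|G| .
\end{equation}

The birational map $Y\dashrightarrow S$ is defined outside a finite set. Let $v$
be a local generator of $\F$ and let $\theta$ be a local section of
$\omega_{S/D}$. We claim that the function $\theta(v)$ is holomorphic on $Y$. At
a smooth point of $\varphi$ the sheaf $\omega_{S/D}$ is generated by a form
$dz$, and $v(z)$ is holomorphic by Lemma \ref{L:lift}. At a node $\varphi=zw$ it
is generated by $dz/z$. On $Y$, the function $z$ vanishes only along curves on
which $h$ is constant, so $v(z)/z$ is holomorphic by the same lemma.

For a local basis $\theta_1,\dots,\theta_g$ of $\varphi_*\omega_{S/D}$, consider
the holomorphic function
\[
W=\det\big(v^{i-1}(\theta_j(v))\big)_{1\le i,j\le g}.
\]
It is not identically zero, because the functions $\theta_j(v)$ are linearly
independent on a general leaf. Since $v$ annihilates functions on $D$, a change
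of basis multiplies $W$ by its determinant. Replacing $v$ by $av$ multiplies $W$
by $a^{1+2+\dots+g}$. Therefore $W$ defines, outside a finite set, a non-zero
morphism
\[
h^*\lambda\longrightarrow\rho^*\KF^{\otimes\binom{g+1}{2}} .
\]
Restrict it to $\rho^{-1}(L)$, where $L$ is a general hyperplane section of $X$.
This curve has degree $|G|$ over $L$ and degree $\deg F$ over $D$. We obtain
\[
\deg F\cdot\deg\lambda\le|G|\binom{g+1}{2}\deg\KF ,
\]
and we conclude by \eqref{E:lambda}.
\end{proof}

A foliation of degree $d$ on $\PP^2$ has $\deg\KF=d-1$, so Theorem \ref{THM:A}
follows.

\subsection{Isotrivial fibrations}
Here the degree of $F$ is not bounded, but the degree of the critical curve is.

\begin{thm}\label{T:iso}
If $\F$ is isotrivial, then it has a Galois first integral whose critical curve
satisfies $\deg\Gamma\le\ell\deg\KF$.
\end{thm}

\begin{proof}
We first recall why $X$ is birational to the quotient of a product, cf.\
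\cite{Ser}. Let $C$ be the normalization of $F$ and put $K=\C(B)$. By
isotriviality there is an isomorphism $\iota$, defined over $\overline K$, from
the smooth projective model of the generic fiber to $C_{\overline K}$. If $g=1$,
compose $\iota$ with a translation so that it sends some $K$-rational divisor,
of degree $m>0$, into the class of $m\cdot o$, where $o\in C(\C)$. For
$\sigma\in\Gal(\overline K/K)$, the automorphism $\iota\circ({}^\sigma\iota)^{-1}$
of $C_{\overline K}$ then preserves this class. Hence, for every $g\ge1$, these
automorphisms lie in a finite group whose elements are defined over $\C$, and
they define a homomorphism $\Gal(\overline K/K)\to\Aut(C)$. Let $G$ be its image
and let $D\to B$ be the covering given by its kernel. In the notation of
\S\ref{SS:base}, $\iota$ is an equivariant birational map
\[
\mu=(\mu_1,h):Y\dashrightarrow C\times D,
\]
where $G$ acts diagonally on $C\times D$ and faithfully on each factor.

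Let $\Gamma$ be the critical curve of $h$, and let $E$ be a component of
$\rho^{-1}(\Gamma)$. The elements of $G$ fixing $E$ pointwise form a cyclic
group $\langle\gamma\rangle$, whose order $e$ is the ramification index of
$\rho$ along $E$. We claim that $\mu$ contracts $E$. Otherwise $\mu$ is a local
isomorphism at a general point of $E$. Then $h$ is a submersion there. Also
$e=1$, because a non-trivial element of $G$ has finitely many fixed points on
$C\times D$. This contradicts the definition of $\Gamma$.

So $\mu_1(E)$ is a point of $C$, and it is fixed by $\gamma$. By Lemma
\ref{L:order}, $\gamma^\ell$ acts trivially on the Jacobian of $C$. The
Abel--Jacobi embedding based at $\mu_1(E)$ shows that $\gamma^\ell=1$. Thus
$e\le\ell$.

Let $\theta\ne0$ be a holomorphic $1$-form on $C$. As $v$ runs over the local
generators of $\F$, the functions $(\mu_1^*\theta)(v)$ define a non-zero
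holomorphic section $s$ of $\rho^*\KF$. It vanishes along $E$, because $v$ is
tangent to $E$ by Lemma \ref{L:lift} and $\mu_1$ is constant on $E$. Hence
$\rho^*\Gamma\le\ell\operatorname{div}(s)$, and taking degrees gives the result.
\end{proof}

\section{Rational fibrations}\label{S:zero}

\subsection{Singularities}
Let $A$ be the linear part of a local generator of $\F$ at a singular point, and
let $\alpha,\beta$ be its eigenvalues. For positive integers $a,b$ put
\[
\delta_{a,b}=ab\,(\tr A)^2-(a+b)^2\det A=(a\alpha-b\beta)(b\alpha-a\beta).
\]
Whether $\delta_{a,b}$ vanishes does not depend on the generator. The point is
\emph{reduced} if no $\delta_{a,b}$ vanishes. We use two classical facts
\cite[Chapter 1]{Bru}.
\begin{enumerate}
\item After finitely many blow-ups all the singular points are reduced
(Seidenberg's theorem).
\item If $A$ is not nilpotent and infinitely many invariant curves pass through
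the point, then in suitable analytic coordinates $\F$ is generated by
$az\,\partial_z+bw\,\partial_w$, with $a,b$ coprime positive integers.
\end{enumerate}

The next lemma replaces the $\varepsilon$-canonical singularities of
\cite[Sections 4 and 7]{PS}. The idea of excluding only finitely many pairs
$(a,b)$ at a time comes from there. The two formulas in the proof go back to
\cite{Poi}.

\begin{lemma}\label{L:Poincare}
Suppose that $\F$ has genus zero, and let $m\ge1$. If $\delta_{a,b}\ne0$ at
every singular point for all $a,b\le m$, then $h^0(X,K_X+m\KF)=0$.
\end{lemma}

\begin{proof}
Let $\nu:\PP^1\to F$ be the normalization. Since $F$ is general, each singular
point of $\F$ on $F$ lies on infinitely many invariant curves. It is not
nilpotent, as $\delta_{1,1}\ne0$. So it is as in (2), with $a+b>m$, and the
branches of $F$ through it have the form $s\mapsto(s^a,cs^b)$ with $c\ne0$. Let
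$k\ge0$ be the total number of such branches, and let $(a_i,b_i)$ be their
exponents.

On each branch, $az\,\partial_z+bw\,\partial_w$ restricts to $s\,\partial_s$.
Hence $\nu^*T_\F\to T_{\PP^1}$ has exactly $k$ zeros, all simple, and
\[
\KF\cdot F=k-2 .
\]

Let $\eta$ be the pull-back under $f$ of a rational $1$-form on $B$ with no zero
or pole at $f(F)$. It is closed, and it generates $\NF^*$ along $F$ away from
the singular points of $\F$. Near one of these points $\NF^*$ is generated by
$\omega=az\,dw-bw\,dz$, and $\omega/(zw)$ is closed. The quotient of two closed
forms defining $\F$ is constant on the leaves. So along each branch $\eta$ is a
non-zero constant multiple of $s^{-a-b}\omega$. Counting the poles of $\eta$ as
a section of $\nu^*\NF^*$, we find
\[
\NF\cdot F=\sum_{i=1}^k(a_i+b_i)\ge(m+1)k .
\]
Therefore $(K_X+m\KF)\cdot F=(m+1)\KF\cdot F-\NF\cdot F<0$. Since the curves $F$
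cover a dense subset of $X$, the lemma follows.
\end{proof}

\subsection{Foliations without adjoint sections}
Miyaoka's theorem \cite[Chapter 7]{Bru} states that if $\KF$ is not
pseudoeffective, then $\F$ is birationally equivalent to a rational fibration.
We will also use two facts about normal surfaces. A curve with negative definite
intersection matrix on a smooth surface can be contracted analytically
(Grauert, see \cite[Chapter III, \S2]{BHPV}). A holomorphic vector field defined
outside finitely many points of a normal surface lifts to a holomorphic vector
field on its minimal resolution \cite[Proposition 1.2]{BW}.

The next statement could be deduced from the classification of foliations, as in
\cite[Section 6]{PS}. The direct proof borrows from \cite{McQ,Bru} only the use
of the Zariski decomposition and of a covering which trivializes $\KF$.

\begin{prop}\label{P:adjoint}
If $h^1(X,\OO_X)=0$ and $h^0(X,K_X+m\KF)=0$ for every $m\ge1$, then $\F$ is
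transversely projective.
\end{prop}

\begin{proof}
If $\KF$ is not pseudoeffective, then $\F$ has a rational first integral and
Lemma \ref{L:linear}(3) applies. Otherwise let $\KF=P+N$ be the Zariski
decomposition. Thus $P$ is a nef $\mathbb Q$-divisor, $N$ is an effective
$\mathbb Q$-divisor with negative definite support, and $P\cdot N=0$. Below, $m$
is any sufficiently divisible positive integer.

Assume first that $P$ is not numerically trivial. Then $h^0(K_X+mP)=0$ by
hypothesis, and $h^2(K_X+mP)=h^0(-mP)=0$. As $\chi(\OO_X)\ge1$, Riemann--Roch
gives
\[
0\ge\chi(K_X+mP)\ge1+\tfrac m2\,(mP^2+K_X\cdot P).
\]
Hence $P^2=0$ and $K_X\cdot P<0$. Now $(K_X-mP)\cdot P<0$, so $h^2(mP)=0$, and
Riemann--Roch gives $h^0(mP)\ge2$. Let $C$ be a component of a general member of
the moving part of $|mP|$. Then $C^2\ge0$ and $P\cdot C=0$. By the Hodge index
theorem $C$ is numerically a positive multiple of $P$, so
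\[
C^2=0,\qquad K_X\cdot C<0,\qquad \KF\cdot C=0 .
\]
Thus $C$ is a smooth rational curve and a fiber of a ruling $x:X\to\PP^1$, and
we can write $\C(X)=\C(x,y)$. The foliation is not the ruling, for which
$\KF\cdot C$ would be $-2$. So $dx$ induces a non-zero section of $\KF$ on a
general fiber, and this section has no zeros. In other words,
$\partial_x+p\,\partial_y$ is holomorphic along the whole general fiber. It
follows that $p$ is a polynomial of degree at most two in $y$, and so $\E(0)=0$.

Assume now that $P$ is numerically trivial. Since $h^1(X,\OO_X)=0$, the bundle
$\KF^{\otimes m}$ is trivial on $U=X\setminus\operatorname{Supp}N$. So there is
a connected finite \'etale covering $U'\to U$ on which the foliation is
generated by a regular vector field $\xi$. Let $X'$ be the normalization of $X$
in $\C(U')$, and let $X\to X_0$ be the contraction of $\operatorname{Supp}N$.
The Stein factorization of $X'\to X_0$ exhibits $U'$ as the complement of a
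finite set in a compact normal surface. Therefore $\xi$ extends holomorphically
to the minimal resolution $Y$ of that surface. As $Y$ is a smooth compact
surface of algebraic dimension two, it is projective.

The Zariski closure of the flow of $\xi$ in the algebraic group $\Aut^0(Y)$ is
connected and commutative. If its Lie algebra contains a vector field $\xi'$
with $\xi\wedge\xi'\neq0$, then the rational $1$-form $\eta$ with $\eta(\xi)=0$
and $\eta(\xi')=1$ is closed, because $[\xi,\xi']=0$. Otherwise its orbits have
dimension at most one. Since general orbits are separated by invariant rational
functions \cite{Ros}, $\xi$ then has a rational first integral. In both cases
the foliation on $Y$ is defined by a closed rational $1$-form, and Lemma
\ref{L:linear}(3) applies.
\end{proof}

\section{Variation in families}\label{S:families}

\subsection{Families of foliations}
An \emph{algebraic family of foliations} $(\pi:\XX\to T,\FF)$ consists of a
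smooth proper morphism $\pi$ onto an irreducible variety, whose fibers $X_t$ are
projective surfaces, and a section $v$ of $T_{\XX/T}\otimes\mathscr L$ for some
line bundle $\mathscr L$. The foliation $\FF_t$ is the one generated by the
restriction $v_t$. The parameters with $v_t\equiv0$ define no foliation, and we
remove this closed set from $T$. Nothing is assumed about the zeros of $v_t$.
This notion includes the families of \cite[Definition 7.1]{PS}, and it is stable
under base change.

Choose a smooth dense open subset $T^\circ\subset T$ over which there is a
relatively very ample line bundle $\OO(1)$. Over $T^\circ$ we divide $v$ by the
divisorial part of its zeros, and we shrink $T^\circ$ so that each $v_t$ has
isolated zeros. Then $K_{\FF_t}$ and $N_{\FF_t}$ are restrictions of line
bundles on $\pi^{-1}(T^\circ)$. In particular their degrees do not depend on
$t\in T^\circ$.

\subsection{Specialization of transverse structures}
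Case (1) below is \cite[Proposition 8.5]{PS}. As there, we take a leading term
along the special fiber, a step which the linearity of $\E$ makes immediate.

\begin{prop}\label{P:closed}
Assume that one of the following holds.
\begin{enumerate}
\item $\FF_t$ is transversely projective for very general $t\in T$.
\item For a Zariski dense set of $t\in T^\circ$, the foliation $\FF_t$ has a
Galois first integral whose critical curve has degree bounded independently
of $t$.
\end{enumerate}
Then $\FF_t$ is transversely projective for every $t\in T$.
\end{prop}

\begin{proof}
Fix $t_0\in T$. Choose an open set $U\subset\XX$ which meets $X_{t_0}$, and
regular functions $x,y,p$ on $U$, such that $dx,dy$ is a basis of
$\Omega^1_{U/T}$ and $\partial_x+p\,\partial_y$ generates $\FF$ on $U$. These
define the operator $\E$ on every fiber which meets $U$. Let $\ZZ$ be an
effective divisor on $\pi^{-1}(T^\circ)$ which contains the complement of $U$
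and dominates the polar divisor of $\partial_y$. Shrink $T^\circ$ so that $\ZZ$
contains no fiber.

For $n\gg0$ the spaces $H^0(X_t,\OO(n))$ form a vector bundle over $T^\circ$.
The set
\[
V_n=\{(t,a,b):\ t\in T^\circ,\ a,b\in H^0(X_t,\OO(n)),\ b\ne0,\ \E(a/b)=0\}
\]
is constructible. We claim that $V_n$ dominates $T$ for some $n$. In case (1)
this follows from Lemma \ref{L:linear}(1), because $\C$ is uncountable.

In case (2), let $\rho:Y\to X_t$ and $h:Y\dashrightarrow D$ be a Galois first
integral with critical curve $\Gamma$. The universal covering of $D$ is the
sphere, the plane or the disc, and all its automorphisms are M\"obius
transformations. Let $u$ be a local lift of $h$ to it. Changing the lift, or
acting by $G$, composes $u$ with a M\"obius transformation. So $R=\{u;y\}$ is a
well-defined $G$-invariant meromorphic function outside a finite subset of $Y$.
It is therefore a rational function on $X_t$, and $\E(R)=0$ by Lemma
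\ref{L:linear}(2).

We bound the pole of $R$ along an irreducible curve $E\subset X_t$. Let $k\ge0$
be the multiplicity of $E$ in $\ZZ_t$. Near a general point of $E=\{z=0\}$ we may
take $u$ to be a holomorphic function of $(z^{1/e},w)$ for some $e$. The
derivation $\partial_y$ lowers the order in $z$ by at most $k+1$. Hence
$u_{yy}/u_y$ and $u_{yyy}/u_y$ have poles of order at most $k+1$ and $2k+2$, and
$R$ has a pole of order at most $2k+2$. If $k=0$ and $E\not\subset\Gamma$, then
$u$ is a holomorphic submersion. Since $du=u_y(dy-p\,dx)$, the function $u_y$ is
then a unit, and $R$ has no pole along $E$. Altogether
\[
(R)_\infty\le2\Gamma+4\ZZ_t ,
\]
so $\deg(R)_\infty\le n$ for some large $n$ independent of $t$. Push
$(R)_\infty$ forward by a finite linear projection $X_t\to\PP^2$, and pull back a
form of degree $n$ divisible by its equation. This gives a non-zero
$b\in H^0(X_t,\OO(n))$ such that $Rb$ is holomorphic. Thus $(t,Rb,b)\in V_n$,
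which proves the claim.

Since $V_n$ dominates $T$, there are a smooth curve $\Delta$, a point
$0\in\Delta$, and a morphism $\Delta\to T$ which sends $0$ to $t_0$ and lifts to
$V_n$ over $\Delta\setminus\{0\}$. We obtain a rational function $R$ on
$\XX\times_T\Delta$ with $\E(R)=0$. If $R$ has no pole along the central fiber
$X_{t_0}$, we restrict it to this fiber and apply Lemma \ref{L:linear}(1).
Suppose that it has a pole of order $j>0$, and let $s$ be a local parameter at
$0$. Then $Q=s^jR$ satisfies
\[
(\partial_x+p\,\partial_y)Q+2p_yQ=-s^jp_{yyy}.
\]
Its restriction to $X_{t_0}$ is non-zero, and Lemma \ref{L:linear}(3) applies.
\end{proof}

\subsection{Proof of Theorem \ref{THM:B}}
Sort the foliations of genus at most $g$ in the family according to their genus
and to whether they are isotrivial. This gives finitely many subsets of $T$, and
$\Sigma_g$ is the union of their closures. Replacing $T$ by an irreducible
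component of one of these closures, we may assume that one of the subsets,
$\Sigma$, is dense in $T$. It suffices to verify one of the hypotheses of
Proposition \ref{P:closed}.

Suppose that the genus is positive. Then hypothesis (2) holds, by Theorem
\ref{T:iso} in the isotrivial case, and by Theorem \ref{T:noniso} and Lemma
\ref{L:critical} in the non-isotrivial case.

Suppose that the genus is zero. The number $q=h^1(X_t,\OO_{X_t})$ does not depend
on $t$, and for $t\in\Sigma$ it is the genus of the base $B$. If $q>0$, Lemma
\ref{L:critical} gives $\deg\Gamma\le-\deg N_{\FF_t}$, and hypothesis (2) holds
again.

It remains to treat genus zero with $q=0$, where we verify hypothesis (1). For
this purpose we may replace $T$ by a generically finite covering of an open
subset, and the surfaces by birational ones. The set $\Sigma$ stays dense. Apply
Seidenberg's theorem to the generic fiber over $\overline{\C(T)}$, a field
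isomorphic to $\C$. The blow-ups are defined over a finite extension of $\C(T)$.
So we may assume that $T=T^\circ$ and that the geometric generic fiber has only
reduced singularities.

For each pair $(a,b)$, consider the set of $t$ such that $\delta_{a,b}$ vanishes
at some singular point of $\FF_t$. It is closed because $\pi$ is proper, and it
does not contain the generic point. Given $m\ge1$, we can therefore choose
$t\in\Sigma$ outside the finitely many such sets with $a,b\le m$. By Lemma
\ref{L:Poincare},
\[
h^0(X_t,K_{X_t}+mK_{\FF_t})=0
\]
for this $t$, and by semicontinuity for all $t$ in a dense open set. For very
general $t$ the vanishing thus holds for every $m\ge1$, and $\FF_t$ is
transversely projective by Proposition \ref{P:adjoint}. This is hypothesis (1).
\qed

\end{document}
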